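\documentclass[a4paper,12pt]{article}
\usepackage[totalwidth=500pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\renewcommand{\phi}{\varphi}

\title{QCSP on partially reflexive graphs beyond forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the quantified constraint satisfaction problem $\QCSP(\cH)$ on three classes of partially reflexive graphs: the square-free graphs; the bipartite graphs with loops added so that no $4$-cycle contains two adjacent looped vertices; and the reflexive clique-Helly graphs. Each of the first two classes contains all partially reflexive forests. In every case $\QCSP(\cH)$ is first-order definable, L-complete, NP-complete or Pspace-complete. For connected non-bipartite $\cH$, a single condition on walk lengths separates the first-order cases from the Pspace-complete ones.
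\end{abstract}

\section{Introduction}

For a finite \emph{template} $\mathcal B$, the \emph{quantified constraint satisfaction problem} $\QCSP(\mathcal B)$ asks whether a given \emph{positive Horn} sentence, built from atoms by $\wedge$, $\exists$ and $\forall$, holds in $\mathcal B$. Dropping $\forall$ gives $\CSP(\mathcal B)$, which is always in P or NP-complete \cite{Bul,ZhukCSP}. The quantified problem is less orderly. Zhuk and Martin \cite{ZM} found templates for which it is complete for co-NP, DP and $\Theta_2^{\mathrm P}$. Zhuk \cite{Zhuk} then proved that it is always Pspace-complete or in $\Pi_2^{\mathrm P}$. His theorem comes with a definability condition for hardness, but leaves open which graphs meet that condition.

Our templates are \emph{partially reflexive} graphs, in which any vertex may carry a loop. Martin \cite{Mar} showed that, for a partially reflexive forest $\cH$, the problem is in NL if $\cH$ is disconnected or \emph{quasi-loop-connected}, and is NP-hard otherwise. He proved Pspace-completeness for the hard paths and conjectured it for all the hard trees. Madelaine and Martin \cite{MM} studied partially reflexive cycles, again separating NL from NP-hard, and conjectured that the true separation there is between L and Pspace-complete. Irreflexive graphs that are bipartite, disconnected or unicyclic had been treated in \cite{CiE}, and paths with constants are classified in \cite{CMM}.

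We give the exact complexity for each graph in the following classes.
\begin{itemize}
\item[(A)] \emph{Square-free} graphs, that is, graphs with no $4$-cycle. Triangles and loops are allowed.
\item[(B)] Graphs that become bipartite when their loops are deleted, and in which no $4$-cycle contains two adjacent looped vertices.
\item[(C)] Reflexive clique-Helly graphs.
\end{itemize}
Forests lie in both (A) and (B). Class (B) also contains every bipartite graph with loops on an independent set, and class (C) contains every reflexive triangle-free graph, so these two classes allow many overlapping $4$-cycles. Both conjectures above follow, although the borderline for cycles in \cite{MM} needs one correction.

The separating condition is the same in all three classes. Let $\gamma$ be least such that any two vertices are joined by a walk of length $\gamma$, and let $\ell$ be least such that every vertex lies on a closed walk of length $2\ell+1$. Roughly, $\cH$ is \emph{centred} if some looped vertex (or reflexive clique, when $\gamma$ is odd) reaches every vertex in $\lfloor\gamma/2\rfloor$ steps, and leaves the looped vertices only during the last $\ell$ of them. On any centred graph, a sentence is true exactly when it omits three kinds of short walk.

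For hardness we study the action of surjective polymorphisms on a fundamental group, and feed the outcome into Zhuk's condition. Homotopy has been used to prove NP-hardness by Larose \cite{Lar}, by Krokhin, Opr\v sal, Wrochna and \v Zivn\'y \cite{KOWZ} and by Meyer and Opr\v sal \cite{MO}. The idea of bounding the number of homotopically essential coordinates comes from \cite{KOWZ,AFOTW}, and the gradient estimate by which we do so is in the spirit of Austin \cite{Aus}. Our main covering graph is that of Matsushita \cite{Mat}; Wrochna \cite{Wro} used the same notion of homotopy on loopless square-free graphs. One of our hardness results, Theorem~\ref{thm:shallow}, places no restriction on $4$-cycles, and applies in particular to all connected reflexive graphs.

After the preliminaries, Section~\ref{sec:easy} treats the tractable cases and Section~\ref{sec:hard} the hard ones. Section~\ref{sec:final} returns to forests and cycles, and indicates the limits of the classification. These are the main results; the terms \emph{centred} and \emph{shallow} are defined precisely in Section~\ref{sec:prelim}.

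\begin{theorem}[Pspace Dichotomy]\label{thm:connected}
Let $\cH$ be a connected non-bipartite graph in class (A), (B) or (C). If $\cH$ is centred, then $\QCSP(\cH)$ is first-order definable, and so in $\mathrm{AC}^0$. Otherwise it is Pspace-complete.
\end{theorem}
\begin{proof}
Tractability is Proposition~\ref{prop:centred}. Hardness for (A), (B) and (C) is given by Propositions~\ref{prop:A}, \ref{prop:B} and \ref{prop:C}, respectively.
\end{proof}

\begin{theorem}[Tetrachotomy]\label{thm:all}
Let $\cH$ be any graph in class (A), (B) or (C). Then $\QCSP(\cH)$ is
\begin{enumerate}
\item first-order definable if $\cH$ is centred, has no edges, or has both a loop and an isolated vertex;
\item Pspace-complete if $\cH$ is connected, non-bipartite and not centred;
\item NP-complete if $\cH$ is disconnected and either it is irreflexive and non-bipartite, or it has no bipartite component and is not shallow;
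\item L-complete otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:connected} and Proposition~\ref{prop:disc} give everything except NP-hardness in the second half of item 3. Graphs in (B) or (C) without bipartite components are shallow, so that case arises only in (A), where Proposition~\ref{prop:NP} applies.
\end{proof}

\section{Preliminaries and definitions}\label{sec:prelim}

Graphs are undirected, and are finite unless they are covers or trees built from covers. A graph $\cH$ has vertex set $H$. Walks may repeat vertices and traverse loops. A graph is \emph{bipartite} if it has no closed walk of odd length, so in particular no loop. A vertex is \emph{isolated} if it has no neighbour, not even itself. Triangles and $4$-cycles have distinct vertices, and need not be induced. We write $d$ for distance, between vertices or between sets of vertices. A graph is \emph{clique-Helly} if every family of pairwise intersecting maximal cliques has a common vertex. For a binary word $\alpha$, the path $\mathcal P_\alpha$ has $|\alpha|$ vertices, with loops at the positions of the $1$s.

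Suppose $\cH$ has no bipartite component. Let $\ell$ be least such that every vertex lies on a closed walk of length $2\ell+1$. Call $\cH$ \emph{shallow} if every vertex is within distance $\ell$ of a looped vertex. Reflexive graphs are shallow. So is $\cH$ whenever deleting its loops makes it bipartite, as every odd closed walk then uses a loop.

Suppose $\cH$ is also connected. Let $\gamma$ be least such that any two vertices, equal or not, are joined by a walk of length exactly $\gamma$. They are then joined by walks of every greater length. Let $\gamma_0$ be the even and $\gamma_1$ the odd member of $\{\gamma,\gamma+1\}$, and let $r:=\lfloor\gamma/2\rfloor$. Since $2\ell+1\le\gamma_1$, we have $\ell\le r$. Call $\cH$ \emph{centred} if there is a set $K$ of pairwise adjacent looped vertices, with $|K|=1$ when $\gamma$ is even, such that every $v\in H$ has a walk
\[ w^v_0,\ w^v_1,\ \ldots,\ w^v_r=v \qquad\text{with $w^v_0\in K$ and $w^v_0,\ldots,w^v_{r-\ell}$ all looped.} \]
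It suffices to find walks of length at most $r$ from $K$ on which all but the last $\ell$ vertices are looped, since these can be padded at the start.

An input to $\QCSP(\cH)$ is a prenex sentence without equality. We view it as a graph whose vertices are the variables and whose edges are the atoms, together with the order of quantification and the set of universal variables. First-order definability refers to this structure. Evaluation is a game in which \emph{Prover} plays the existential variables and \emph{Adversary} the universal ones. L-completeness is under first-order reductions, and other hardness claims are under polynomial-time reductions. Membership in Pspace always holds.

Unless $\cH$ is a reflexive clique, allowing equality makes no difference to NP- or Pspace-hardness. Indeed, if the equalities identify a universal variable with an earlier variable then the sentence is false, and otherwise each variable can be replaced by the first one identified with it.

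Powers of graphs are direct powers. A \emph{polymorphism} of $\cH$ is a homomorphism $f:\cH^X\to\cH$, where $X$ is a finite set of \emph{coordinates}. For $\sigma:X\to Y$, the \emph{minor} $f^\sigma:\cH^Y\to\cH$ is $x\mapsto f(x\circ\sigma)$. If a minor of $f$ is surjective, then so is $f$.

\begin{lemma}\label{lem:fold}
Let $\cH$ be shallow and $a\in H$. Let $\cJ$ be a connected graph with a vertex $x$ that lies on no odd closed walk shorter than $2\ell+1$. Then some homomorphism $\cJ\to\cH$ sends $x$ to $a$ and factors through $\mathcal P_{10^\ell}$.
\end{lemma}
\begin{proof}
Take a walk $a=w_0,\ldots,w_\ell$ with $w_\ell$ looped, and send $y$ to $w_{\min(d(x,y),\ell)}$. If both ends of an edge are at distance $k$ from $x$, then $x$ lies on a closed walk of length $2k+1$. So $k\ge\ell$, and the edge is sent to the loop.
\end{proof}

\section{Tractable graphs}\label{sec:easy}

The results of this section hold for all graphs, whether or not they lie in our three classes.

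\subsection{Centred graphs}

\begin{proposition}\label{prop:centred}
Let $\cH$ be centred. A sentence is true in $\cH$ if and only if it contains none of the following:
\begin{itemize}
\item[(W1)] a walk of length less than $\gamma$ between two distinct universal variables;
\item[(W2)] a walk of length less than $\gamma/2$ from a universal variable to an earlier variable;
\item[(W3)] an odd closed walk of length less than $2\ell+1$ through a universal variable.
\end{itemize}
In particular, $\QCSP(\cH)$ is first-order definable.
\end{proposition}
\begin{proof}
Adversary wins on (W1) and (W3) by the minimality of $\gamma$ and $\ell$. He also wins on (W2), because a vertex with walks of length $k$ to all vertices would give $\gamma\le 2k$.

Suppose all three are absent. We may assume $\gamma>0$, since otherwise $\cH$ is a single loop. Call a variable $y$ \emph{near} a universal variable $x$ if $d(x,y)<\gamma/2$. By (W1) there is at most one such $x$, and by (W2) it is not later than $y$. Fix $c\in K$. If $y$ is near $x$, and $x$ has been played as $v$, Prover plays $y$ as $w^v_{r-d(x,y)}$. She plays all other variables as $c$. This rule agrees with Adversary's moves on the universal variables themselves.

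Consider an edge $yy'$. If neither end is near a universal variable, both are played as $c$. Suppose both are near the same $x$. If their distances from $x$ differ, they are played as consecutive vertices of a walk. If both distances equal $k$, then $k\ge\ell$ by (W3), and $w^v_{r-k}$ is looped.

Finally, suppose $y$ is near $x$ and $y'$ is not. If $\gamma$ is odd, then $d(x,y)=r$ and $y$ is played in $K$. So is $y'$, either as $c$ or by the same argument. If $\gamma$ is even, then $d(x,y)=r-1$ and $y$ is played as a neighbour of $c$. By (W1), $y'$ is near no universal variable, so it is played as $c$.
\end{proof}

\subsection{Bipartite and disconnected graphs}

For irreflexive graphs the following is essentially in \cite{CiE}.

\begin{proposition}\label{prop:disc}
If $\cH$ is bipartite or disconnected, then $\QCSP(\cH)$ is in NP. Moreover, it is
\begin{itemize}
\item first-order definable if $\cH$ has no edges, or has both a loop and an isolated vertex;
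\item NP-complete if $\cH$ is irreflexive and non-bipartite;
\item L-complete if $\cH$ is bipartite with an edge, or if $\cH$ has a loop, has no isolated vertex, and either has a bipartite component or is shallow.
\end{itemize}
\end{proposition}
\begin{proof}
We use that $\CSP(\cH)$ is NP-complete for irreflexive non-bipartite $\cH$ \cite{HN}, and that undirected reachability and $2$-colourability are L-complete (membership is by \cite{Rei}). If $\cH$ has an isolated vertex, then a sentence is true exactly when no universal variable occurs in an atom and its graph maps to $\cH$. The claims follow, so assume $\cH$ has no isolated vertex.

If a component of the sentence contains a universal variable and an earlier variable, then Adversary wins by playing in the wrong component of $\cH$, or on the wrong side. Otherwise the sentence is true exactly when
\begin{itemize}
\item[(i)] each component without a universal variable maps to $\cH$, and
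\item[(ii)] each component $\cJ$ with a universal variable $x$ has, for every $v\in H$, a homomorphism to $\cH$ sending $x$ to $v$.
\end{itemize}
This is in NP. Condition (i) is trivial if $\cH$ has a loop, and is $2$-colourability if $\cH$ is bipartite. If $\cH$ has a bipartite component, then (ii) says that $\cJ$ is bipartite. If $\cH$ is shallow, then by Lemma~\ref{lem:fold} it says that (W3) is absent. This gives the memberships in L.

For L-hardness, take a graph with distinct vertices $s,t$ and subdivide every edge. Quantify $s$ and $t$ universally, and then the rest existentially. The sentence is true exactly when $s$ and $t$ lie in different components.
\end{proof}

\section{Hard cases}\label{sec:hard}

\subsection{A condition for Pspace-completeness}

We use Zhuk's theorem on ``mighty tuples I''.

\begin{theorem*}[Zhuk \cite{Zhuk}]
Let $\mathcal A$ be a finite structure, and let $k\ge0$ and $m\ge1$. Suppose that positive Horn formulas define a set $\Delta\subseteq A^k$ with parameter $z\in A^{|A|}$, sets $B,C,D\subseteq A$ with parameters $z$ and $\delta\in A^k$, and a binary relation $Q^\alpha$ with parameters $z$, $\delta$ and $\alpha\in A^m$. Suppose that for every $z$ the set $\Delta$ is non-empty, and that for every $z$ and $\delta\in\Delta$:
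\begin{itemize}
\item each $Q^\alpha$ is an equivalence relation on $D$, and equals $D\times D$ when $\alpha$ is a constant tuple;
\item $B$ and $C$ are (non-empty) classes of $\bigcap_\alpha Q^\alpha$.
\end{itemize}
If for some $z$ we have $B\ne C$ for all $\delta\in\Delta$, then $\QCSP(\mathcal A)$ is Pspace-hard.
\end{theorem*}

\begin{proposition}\label{prop:criterion}
Let $\cH$ be a graph other than a reflexive clique. Suppose each surjective polymorphism $f$ is assigned a non-empty set $I(f)$ of its coordinates, so that the following hold.
\begin{itemize}
\item[(I1)] If $f^\sigma$ is surjective, then $I(f^\sigma)\subseteq\sigma(I(f))$. If $f^{\sigma'}$ is also surjective, and $\sigma'$ agrees with $\sigma$ on $I(f)$, then $I(f^{\sigma'})=I(f^\sigma)$.
\item[(I2)] Fixing a coordinate in $I(f)$ to any value leaves a function that is not surjective.
\end{itemize}
Then $\QCSP(\cH)$ is Pspace-complete.
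\end{proposition}
\begin{proof}
Let $N:=H^H$, and let $A$ be the set of functions $H^{N\times\{0,1\}}\to H$. Regard an element of $A$ as a tuple over $H$, namely its table of values. We define Zhuk's five relations on $A$ by positive Horn formulas over $\cH$, with equality. Their QCSP then reduces to $\QCSP(\cH)$, by replacing each variable with a tuple of variables. Of the parameters $z\in A^{|A|}$ and $\alpha\in A^{|H|}$ we read only the first entries of the first $|H|$ elements. Thus we treat both as members of $H^H$, and a constant tuple $\alpha$ gives a constant map.

Put
\[ X:=\{(s,b,b',a)\in N\times\{0,1\}^2\times H^H : b=b'\text{ or $a$ is constant}\}. \]
For $v\in H$, define $c_v\in H^N$ by $c_v(s)=s(v)$, and $t_v\in H^X$ by $t_v(s,b,b',a)=a(v)$. Let $R^\alpha(y,y')$ say that some polymorphism $G:\cH^X\to\cH$ satisfies $G(t_v)=\alpha(v)$ for all $v$, and has minors $y$ and $y'$ under the maps $(s,b,b',a)\mapsto(s,b)$ and $(s,b,b',a)\mapsto(s,b')$. This relation is symmetric. It is definable, using one existential variable for each value of $G$.

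For a polymorphism $F:\cH^N\to\cH$ and $b\in\{0,1\}$, let $F_b\in A$ be its minor under $s\mapsto(s,b)$. The parameter $\delta$ will be $F_0$, which determines $F$. Let $D_0$ consist of those $y\in A$ that have minor $F$ under $(s,b)\mapsto s$ and satisfy $\forall\alpha\,R^\alpha(y,y)$. Let $P^\alpha$ be the transitive closure of $R^\alpha\cap D_0^2$. This is an equivalence relation on $D_0$, definable by $|A|$-fold composition. Now let
\begin{itemize}
\item $\Delta$ consist of those $F_0$ for which $F(c_v)=z(v)$ for all $v$, and $P^\alpha(F_0,F_1)$ for all constant $\alpha$;
\item $D$ consist of those $y$ for which $P^\alpha(F_0,y)$ for all constant $\alpha$;
\item $Q^\alpha:=P^\alpha\cap D^2$, and $B$ and $C$ be the classes of $F_0$ and $F_1$ under $\bigcap_\alpha Q^\alpha$.
\end{itemize}
The two itemised conditions in Zhuk's theorem are immediate. To see that $\Delta\neq\emptyset$, let $F$ be the projection onto the coordinate $z\in N$. The projection onto $(z,b,b,\alpha)$ witnesses $R^\alpha(F_b,F_b)$. For constant $\alpha$, the projection onto $(z,0,1,\alpha)$ witnesses $R^\alpha(F_0,F_1)$.

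Now let $z$ and $\alpha$ both be the identity map, and let $\delta\in\Delta$. Then $F$ is surjective, and hence so is every member of $D_0$. Let $G$ witness $R^\alpha(y,y')$, where $y,y'\in D_0$. We have $G(t_v)=v$ for all $v$, and the tuples $t_v$ all agree at any coordinate whose $a$ is constant. By (I2), no such coordinate is in $I(G)$. So $b=b'$ throughout $I(G)$, and (I1) gives $I(y)=I(y')$. Thus $I$ is constant on the classes of $P^\alpha$. But $I(F_b)$ is a non-empty subset of $N\times\{b\}$, so $B\neq C$.
\end{proof}

\subsection{Covers and essential coordinates}

Let $\cG$ be connected and non-bipartite. Two walks are \emph{homotopic} if they are related by inserting and deleting \emph{backtracks}, $u\leftrightarrow uvu$, and by \emph{square moves}, $uvw\leftrightarrow uv'w$. The vertices of the \emph{square cover} $\tG$ are the homotopy classes of walks from a base vertex. Two classes are adjacent when one extends the other by a step.

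The usual covering theory applies \cite{Mat}. The graph $\tG$ is connected and bipartite, and all its closed walks are null-homotopic. It projects to $\cG$, bijectively on neighbourhoods. A closed walk in $\cG$ lifts to a closed walk exactly when it is null-homotopic. The group $\Gamma$ of deck transformations is finitely generated, and acts freely and transitively on the vertices over each vertex of $\cG$. An element of $\Gamma$ is \emph{even} if it preserves the two sides of $\tG$, and \emph{odd} otherwise. The even elements form a finitely generated subgroup $\Pi$ of index two.

\begin{lemma}\label{lem:lift}
Let $\cG$ and $\cH$ be connected and non-bipartite, and let $f:\cG^n\to\cH$ be a homomorphism. Let $\mathcal W\subseteq\tG^n$ be induced by the tuples whose entries all lie on the same side. Then $f$ lifts to a homomorphism $\tf:\mathcal W\to\tH$, unique up to $\Gamma(\cH)$. There is a parity-preserving group homomorphism $f_*$, defined on tuples from $\Gamma(\cG)$ whose entries have equal parity, such that
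\[ \tf(g_1x_1,\ldots,g_nx_n)=f_*(g_1,\ldots,g_n)\,\tf(x). \]
Moreover, $d(\tf(x),\tf(y))\le\max_i d(x_i,y_i)$.
\end{lemma}
\begin{proof}
Walks of equal parity can be padded with backtracks to a common length. This shows that $\mathcal W$ is connected, and will give the inequality.

The square moves $uvuw\to uwuw\to uwxw$ slide a backtrack along a walk and change its tip. Hence homotopic walks, after enough padding, differ by square moves alone. A square move in one coordinate is a square move in $\mathcal W$. Treating the coordinates in turn, we see that every closed walk in $\mathcal W$ is null-homotopic. So the lift exists and is unique up to $\Gamma(\cH)$. The map $x\mapsto\tf(g_1x_1,\ldots,g_nx_n)$ is another lift, and this defines $f_*$.
\end{proof}

The $i$th \emph{coefficient} of $f$ is the homomorphism $\phi_i:\Pi(\cG)\to\Pi(\cH)$ with $\phi_i(g)=f_*(1,\ldots,1,g,1,\ldots,1)$. The images of different coefficients commute. Coordinate $i$ is \emph{essential} if $\phi_i$ is non-trivial.

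For polymorphisms we always choose lifts that preserve sides. The coefficients are then determined up to a simultaneous inner automorphism of $\Pi$. Write $f*f'$ for $f(f'(x^1),\ldots,f'(x^n))$, where $x^1,\ldots,x^n$ are disjoint tuples of variables. This is surjective if $f$ and $f'$ are. Composing lifts gives two rules.
\begin{itemize}
\item[(L1)] The coefficient of $f^\sigma$ at $j$ is the pointwise product of the $\phi_i$ with $\sigma(i)=j$.
\item[(L2)] If $f'$ has coefficients $\phi'_j$, then $f*f'$ has coefficients $\phi_i\circ\phi'_j$.
\end{itemize}

A connected reflexive graph $\cH$ also has a \emph{clique cover} $\hH$. This is the $1$-skeleton of the universal cover of its clique complex, with all loops added. When working with this cover we write $\Pi$ for its whole deck group. The clique complex of $\hH^n$ is simply connected: up to homotopy, each step splits into steps in single coordinates, and steps in different coordinates commute. So every polymorphism lifts to a homomorphism $\tf:\hH^n\to\hH$. Coefficients and essential coordinates are defined as before, and (L1) and (L2) hold.

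\subsection{Shallow graphs}

In this subsection $\cH$ is connected and shallow. We work throughout with one cover: either the square cover or, if $\cH$ is reflexive, the clique cover.

\begin{lemma}\label{lem:bounded}
The number of essential coordinates of a polymorphism of $\cH$ is bounded in terms of $\cH$.
\end{lemma}
\begin{proof}
For the clique cover, let $\cU:=\hH$. For the square cover, let $\cU$ be the reflexive graph on one side of $\tH$ in which vertices at distance at most $2$ are adjacent. Distances in this proof are in $\cU$. In both cases $\cU$ has bounded degree, and lifts are homomorphisms $\cU^n\to\cU$. A non-trivial element of $\Pi$ moves every vertex by at least $3$, since a smaller displacement would correspond to a null-homotopic closed walk.

Fix $o\in U$, a finite generating set of $\Pi$, and an integer $L\ge1$ such that each generator moves $o$ by at most $L$. Let $R$ bound the size of balls of radius $L$. Suppose the essential coordinates of $f$ are $1,\ldots,m$. For each of them choose a generator $g_i$ with $\phi_i(g_i)\ne1$, and a walk $c_i$ of length $L$ from $o$ to $g_io$. On the grid $\{0,\ldots,L\}^m$ define
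\[ F(x):=\tf(c_1(x_1),\ldots,c_m(x_m),o,\ldots,o). \]
Then $d(F(x),F(x'))\le\|x-x'\|_\infty$, so $F$ takes at most $R$ values. For each value $p$, define on the cube $[0,L]^m$ the function
\[ u_p(y):=\min_x\bigl(d(p,F(x))+\|x-y\|_\infty\bigr), \]
where $x$ ranges over the grid. It equals $d(p,F(\cdot))$ on the grid and is $1$-Lipschitz for the maximum norm. Hence $\sum_i|\partial_iu_p|\le1$ almost everywhere.

Let $y$ be a point of the cube with $y_i=0$. Let $x$ be a grid point with $x_i=0$ within $\frac12$ of $y$, and put $p:=F(x)$. Writing $\mathbf e_i$ for the unit vector, we have $F(x+L\mathbf e_i)=\phi_i(g_i)p$. So $u_p(y)\le\frac12$ and $u_p(y+L\mathbf e_i)\ge\frac52$. Thus $\sum_p|\partial_iu_p|$ has integral at least $2$ along every line across the cube in direction $i$, and so has mean at least $2/L$ on the cube. Summing over $i$ gives $2m/L\le R$.
\end{proof}

\begin{theorem}\label{thm:shallow}
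Let $\cH$ be connected and shallow. If every surjective polymorphism has an essential coordinate, with respect to the chosen cover, then $\QCSP(\cH)$ is Pspace-complete.
\end{theorem}
\begin{proof}
The group $\Pi$ is non-trivial, so $\cH$ is not a reflexive clique. Fixing all coordinates but one at a looped vertex shows that every coefficient of a polymorphism is the coefficient of an endomorphism of $\cH$. Up to inner automorphisms of $\Pi$, the coefficients therefore form a finite semigroup under composition.

Consider formal sums of its non-trivial elements, with non-negative integer multiplicities. Multiply them distributively, discarding trivial terms. Write $[\phi]$ for the sum with the single term $\phi$, or for $0$ if $\phi$ is trivial, and put $[f]:=\sum_i[\phi_i]$. By (L2), $[f*f']=[f][f']$. By Lemma~\ref{lem:bounded},
\[ M:=\{[f]: f\text{ a surjective polymorphism}\} \]
is a finite semigroup, and by hypothesis $0\notin M$. Choose an idempotent $e$ in the minimal ideal of $M$, so that $eMe$ is a group with identity $e$. Define
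\[ I(f):=\{i: e[\phi_i]e\neq0\}. \]
This set is non-empty because $e[f]e\in M$. We verify the hypotheses of Proposition~\ref{prop:criterion}.

We have $e[\psi]e\ne0$ exactly when $\epsilon\circ\psi\circ\epsilon'$ is non-trivial for some terms $\epsilon,\epsilon'$ of $e$. Let $\psi$ be the coefficient of $f^\sigma$ at $j$. By (L1), $\epsilon\circ\psi\circ\epsilon'$ is the pointwise product of the maps $\epsilon\circ\phi_i\circ\epsilon'$ with $\sigma(i)=j$. The factors with $i\notin I(f)$ are trivial, and (I1) follows.

For (I2), suppose $f$ remains surjective when $x_i$ is fixed to $a$. Apply Lemma~\ref{lem:fold} with $\cJ=\cH$, at a vertex witnessing the minimality of $\ell$. This gives an endomorphism $h$ with $a$ in its image that factors through $\mathcal P_{10^\ell}$. Even closed walks in that path cancel by backtracks, and in the reflexive case $h$ is constant. So $h$ has trivial coefficient. Replacing $x_i$ by $h(x_i)$ turns $f$ into a surjective polymorphism $g$ with $[f]=[g]+[\phi_i]$.

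Let $v$ be the inverse of $u:=e[g]e$ in $eMe$, and put $w:=v\,e[\phi_i]e$. Then $e+w=v\,e[f]e\in M$ and $ew=we=w$. The expansion of $(e+w)^k$ contains $k$ copies of $w$. As $M$ is finite, $w=0$. Hence $e[\phi_i]e=uw=0$, and $i\notin I(f)$.
\end{proof}

\subsection{Reflexive clique-Helly graphs}

Chalopin, Chepoi, Hirai and Osajda \cite[Chapter 3]{CCHO} proved that the clique cover of a connected clique-Helly graph is \emph{Helly}: pairwise intersecting balls in it have a common vertex. We need this only for finite families of balls.

\begin{proposition}\label{prop:C}
If a connected graph $\cH$ in class (C) is not centred, then $\QCSP(\cH)$ is Pspace-complete.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:shallow}, it suffices to show that $\cH$ is centred if some surjective polymorphism $f$ has no essential coordinate for the clique cover. The lift of such an $f$ descends to a homomorphism $\cH^n\to\hH$. Its image has diameter at most $\gamma$ and contains a vertex $p_v$ over each $v\in H$. Since $\ell=0$, it is enough to find a clique of $\hH$ within distance $r$ of every $p_v$, consisting of one vertex if $\gamma$ is even.

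If $\gamma=2r$, the balls $B(p_v,r)$ meet pairwise and so have a common vertex. If $\gamma=2r+1$, take the vertices $v$ in turn and choose
\[ k_v\in B(p_v,r)\cap\bigcap_{u\in H}B(p_u,r+1)\cap\bigcap_{u\text{ before }v}B(k_u,1). \]
These balls meet pairwise, because the earlier $k_u$ form a clique and each is within $r+1$ of every $p_w$. The vertices $k_v$ form the required clique.
\end{proof}

\subsection{The tree of cells, and class (B)}

From now on we use only the square cover. The next lemma holds for every connected non-bipartite $\cH$.

\begin{lemma}\label{lem:spread}
Let $f$ be a polymorphism in which no coordinate other than the first is essential. Suppose $f$ remains surjective when the first coordinate is fixed to $a$. Then there are an odd $g\in\Gamma$, and a vertex $p_v$ of $\tH$ over each $v\in H$, such that for all $u,v\in H$
\begin{equation}\label{eq:spread}
d(p_u,p_v)\le\gamma_0,\qquad d(p_u,gp_v)\le\gamma_1,\qquad d(p_v,gp_v)\le2\ell+1,
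\end{equation}
and all the $p_v$ lie on the same side. If the first coordinate is not essential either, then $g^2=1$.
\end{lemma}
\begin{proof}
Choose $\tilde a$ over $a$, and an odd $g_0$ with $d(\tilde a,g_0\tilde a)\le2\ell+1$. Put $g:=f_*(g_0,\ldots,g_0)$. Since $g_0^2\in\Pi$, the last claim is clear.

Choose tuples $y^v$ with $f(a,y^v)=v$. Let $p_v:=\tf(\tilde a,\tilde y)$, where $\tilde y$ lies over $y^v$ on the side of $\tilde a$. The remaining coordinates are not essential, so $p_v$ does not depend on the choice of $\tilde y$. For the same reason, $gp_v=\tf(g_0\tilde a,\tilde y')$ for every $\tilde y'$ over $y^v$ on the other side. Now lift walks of lengths $\gamma_0$ and $\gamma_1$ from $y^u$ to $y^v$, and a closed walk of length $2\ell+1$ at $y^v$. The inequality in Lemma~\ref{lem:lift}, together with $2\ell+1\le\gamma_1$, gives \eqref{eq:spread}.
\end{proof}

Now let $\cH$ be connected and non-bipartite, in class (A) or (B). We divide its non-loop edges among \emph{pieces}. A \emph{thick} piece is a triangle with a looped vertex, or an edge in no triangle with both ends looped. It is taken together with its loops. No edge of a thick piece lies on a $4$-cycle, so no non-loop edge lies in two thick pieces. The remaining non-loop edges are grouped into \emph{thin} pieces by the equivalence relation generated by lying on a common $4$-cycle. Thin pieces are taken without loops. They are bipartite, and in class (A) they are single edges.

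Every closed walk $abcda$ with $a\ne c$ and $b\ne d$ lies in one piece. If its four vertices are distinct, this is a thin piece. Otherwise we may assume $a=b$. Then either $c=d$, so that $ac$ has both ends looped, or $acd$ is a triangle with a looped vertex.

A \emph{cell} is a component of the preimage of a piece in $\tH$. A thick piece has a looped vertex $l$ adjacent to all its vertices. Square moves replace the inner vertices of any walk in the piece by $l$, so two such walks with the same ends and parity are homotopic. Hence a thick cell has exactly two vertices over each vertex of its piece, one on each side, and has diameter at most $3$.

An edge of $\tH$ over a loop is a \emph{rung}. A \emph{site} is either a rung, regarded as a pair of vertices, or a single vertex over a non-looped vertex. The sites partition the vertices of $\tH$. Let $\cT$ be the bipartite graph whose \emph{nodes} are the sites and the cells, a site being adjacent to each cell that it meets. The group $\Gamma$ acts on $\cT$ without inverting edges.

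\begin{lemma}\label{lem:tree}
$\cT$ is a tree. A walk in $\tH$ visits, in order, all the sites on the path in $\cT$ between the sites of its ends. For sites $s,s'$ we have $2d(s,s')\ge d_\cT(s,s')$.
\end{lemma}
\begin{proof}
Turn a walk in $\tH$ into a walk in $\cT$ by ignoring rungs and replacing every other edge by the path site--cell--site. A square move either amounts to changing a backtrack, or does nothing, or takes place inside one cell. So homotopic walks give walks in $\cT$ that agree after cancelling backtracks. Cells and sites are connected, so up to backtracks every closed walk of $\cT$ based at a site comes from a closed walk of $\tH$. The latter is null-homotopic. Hence the connected graph $\cT$ has no cycle, and the other claims follow from the correspondence of walks.
\end{proof}

We use the following standard facts about such actions \cite{Ser}. An element either fixes a non-empty subtree or translates a line, its \emph{axis}. An element of finite order fixes a node. A group that acts freely is free.

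\begin{lemma}\label{lem:centre}
Let $t\in\Gamma$ be odd and fix a node of $\cT$.
\begin{enumerate}
\item If $p$ lies over $v$ and $d(p,tp)\le2k+1$, then $v$ is within distance $k$ of a looped vertex.
\item If there are vertices $p_v$ satisfying \eqref{eq:spread} with $g=t$, then $\cH$ is centred.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the subtree fixed by $t$. It contains no one-vertex site, as $\Gamma$ acts freely on vertices. It contains no thin cell, as thin pieces are bipartite. In a fixed thick cell, $t$ swaps the two vertices over each vertex of the piece. So it fixes the rungs of that cell and none of its other sites.

For a vertex $p$ of $\tH$, let $n(p)$ be the node of $\mathcal F$ nearest to the site of $p$. Let $s(p)$ be the last site on the path from the site of $p$ to $n(p)$. Put
\[ \kappa(p):=2d(p,s(p))+d_\cT(s(p),n(p)),\qquad h(p):=\lceil\kappa(p)/2\rceil. \]

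If $n(p)$ is a rung, then $s(p)=n(p)$ is at distance $h(p)$ from both $p$ and $tp$, and separates them. If $n(p)$ is a cell, then $s(p)$ is a single vertex, at distance $h(p)-1$ from $p$ and adjacent to every rung of $n(p)$. In this case a walk from $p$ to $tp$ visits both $s(p)$ and $ts(p)$. These two are at distance at least $3$, as they lie on opposite sides over a non-looped vertex. Since $d(p,tp)$ is odd, both cases give
\[ d(p,tp)\ge2h(p)+1. \]
As $p$ is within distance $h(p)$ of a rung, part 1 follows.

For part 2, write $n_v,\kappa_v,h_v$ for the values at $p_v$. These are also the values at $tp_v$. By \eqref{eq:spread}, $h_v\le\ell$. We claim that
\begin{equation}\label{eq:pair}
\kappa_u+d_\cT(n_u,n_v)+\kappa_v\le2\gamma\qquad\text{for all }u,v\in H.
\end{equation}
If $n_u=n_v$, this follows from $\kappa_u,\kappa_v\le2\ell\le\gamma$. Otherwise, Lemma~\ref{lem:tree} bounds the left-hand side by both $2d(p_u,p_v)$ and $2d(p_u,tp_v)$, and one of these is at most $2\gamma$.

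By \eqref{eq:pair}, the balls in $\mathcal F$ with centres $n_v$ and radii $\gamma-\kappa_v\ge0$ meet pairwise. Being subtrees of a tree, they have a common node $c$. For a rung $y$ of $\mathcal F$, the number $j(v,y):=\frac12(\kappa_v+d_\cT(n_v,y))$ is an integer. Following $\mathcal F$ from $y$ towards $n_v$, and then going on to $p_v$, gives a walk of that length in $\cH$. It runs from the looped vertex under $y$ to $v$, and all but its last $h_v$ vertices are looped. So it remains to choose $K$ such that each $v$ has a rung $y$ over $K$ with $j(v,y)\le r$.
\begin{itemize}
\item If $c$ is a rung, then $j(v,c)\le\gamma/2$ for all $v$. Let $K$ be the vertex under $c$.
\item If $c$ is a cell and $\gamma$ is even, then $\kappa_v+d_\cT(n_v,c)$ is odd and so at most $\gamma-1$. Any one rung of $c$ serves for all $v$.
\item If $c$ is a cell and $\gamma$ is odd, let $K$ be the set of looped vertices in its piece. If $n_v\neq c$, the rung $y$ of $c$ in the direction of $n_v$ has $2j(v,y)\le\gamma-1$. If $n_v=c$, any rung $y$ of $c$ has $j(v,y)=h_v\le r$. \qedhere
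\end{itemize}
\end{proof}

\begin{proposition}\label{prop:B}
If a connected non-bipartite graph $\cH$ in class (B) is not centred, then $\QCSP(\cH)$ is Pspace-complete.
\end{proposition}
\begin{proof}
The graph is shallow. Suppose some surjective polymorphism has no essential coordinate. Add a dummy first coordinate and apply Lemma~\ref{lem:spread}. The resulting $g$ has order two and so fixes a node. By Lemma~\ref{lem:centre}, $\cH$ is centred, a contradiction. So Theorem~\ref{thm:shallow} applies.
\end{proof}

\subsection{Square-free graphs}

A square-free graph need not be shallow, so we use the geometry of its cover in place of Theorem~\ref{thm:shallow}. Let $\cH$ be connected, non-bipartite and square-free. Each site and each cell has at most one vertex on each side over any given vertex of $\cH$. Hence $\Pi$ acts freely on $\cT$, and is a free group. For $g\in\Pi$ put
\[ \tau(g):=\lim_{k\to\infty}d(p,g^kp)/k. \]
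This does not depend on $p$, is at most $d(p,gp)$, and satisfies $\tau(g^k)=|k|\tau(g)$. A non-trivial $g\in\Pi$ translates its axis by at least $2$, so $\tau(g)\ge1$ by Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:axis}
If $g\in\Gamma$ fixes no node of $\cT$, then for all vertices $p,q$ of $\tH$,
\[ \max\{d(p,gq),\,d(q,gp)\}\ge d(p,q)+2. \]
\end{lemma}
\begin{proof}
Order the axis of $g$ in the direction of translation. Let $p'$ and $q'$ be the nodes of the axis nearest to the sites of $p$ and $q$. By symmetry assume $p'\le q'$.

Suppose there is a site $z$ on the axis with $p'\le z\le q'$. A walk from $p$ to $gq$ visits $z$ and then $gz$. A closed walk of length at most $2$ in $\cH$ lifts to a walk whose ends lie in one site, so $d(z,gz)\ge3$. Hence
\[ d(p,gq)\ge d(p,z)+3+d(z,q),\qquad\text{while}\qquad d(p,q)\le d(p,z)+1+d(z,q). \]

Otherwise $p'=q'$ is a cell $C$. Let $y$ and $y'$ be its sites in the directions of $p$ and $q$; these are off the axis. Let $z'<C<z$ be its sites on the axis. Having at least three sites, $C$ is a thick cell over a triangle. As $\cH$ is square-free, a walk of length at most $2$ with both ends in this triangle either is a backtrack or stays in the triangle. So $d(C,gC)\ge3$. A walk from $p$ to $gq$ visits $y$, $z$, $gz'$ and $gy'$ in that order. Hence
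\[ d(p,gq)\ge d(p,y)+1+3+1+d(y',q),\qquad\text{while}\qquad d(p,q)\le d(p,y)+3+d(y',q). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:iterate}
If a polymorphism $f$ has at least two essential coordinates, then some iterate $f*\cdots*f$ has none.
\end{lemma}
\begin{proof}
In a free group, the centraliser of a non-trivial element is a maximal cyclic subgroup. As the images of the coefficients commute, and two of them are non-trivial, they all lie in one cyclic subgroup.

Given $i$, choose $j\ne i$ and $h\in\Pi$ with $\phi_j(h)\ne1$. Let $g\in\Pi\setminus\{1\}$. After inverting $h$ if necessary, we have for all positive integers $a,b$
\[ a\,\tau(\phi_i(g))+b\,\tau(\phi_j(h))=\tau\bigl(\phi_i(g^a)\phi_j(h^b)\bigr)\le\max\{a\,\tau(g),\,b\,\tau(h)\}, \]
by Lemma~\ref{lem:lift}. Letting $b/a$ tend to $\tau(g)/\tau(h)$ gives
\[ \tau(\phi_i(g))\le\Bigl(1-\frac{\tau(\phi_j(h))}{\tau(h)}\Bigr)\tau(g). \]
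So there is $\theta<1$ such that every coefficient of $f$ multiplies $\tau$ by at most $\theta$. By (L2), the coefficients of the $k$th iterate multiply it by at most $\theta^k$. For large $k$, they send every member of a finite generating set to an element with $\tau<1$, that is, to the identity.
\end{proof}

\begin{proposition}\label{prop:A}
If a connected non-bipartite graph $\cH$ in class (A) is not centred, then $\QCSP(\cH)$ is Pspace-complete.
\end{proposition}
\begin{proof}
We claim that no polymorphism satisfies the hypothesis of Lemma~\ref{lem:spread}. Otherwise, take the resulting $g$ and $p_v$. By Lemma~\ref{lem:centre}, $g$ fixes no node. So Lemma~\ref{lem:axis} and \eqref{eq:spread} give $d(p_u,p_v)\le\gamma_1-2$ for all $u,v$. This distance is even, so it is at most $\gamma_1-3\le\gamma_0-2$. Then any two vertices of $\cH$ are joined by a walk of length $\gamma_0-2<\gamma$, which is impossible.

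Adding a dummy coordinate, we deduce that every surjective polymorphism has an essential coordinate. Iterates of a surjective polymorphism are surjective, so by Lemma~\ref{lem:iterate} it has exactly one. Let $I(f)$ consist of that coordinate. Then (I1) follows from (L1), and (I2) is the claim, after reordering the coordinates. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{NP-hardness for the remaining disconnected graphs}

By \cite{BJK,BK}, if the CSP of a finite structure is not NP-hard, then the structure has polymorphisms of all sufficiently large prime arities that are invariant under cyclic shifts of their arguments. This is usually stated for cores, and extends to all structures by composing with a retraction.

\begin{proposition}\label{prop:NP}
If a square-free graph $\cH$ has no bipartite component and is not shallow, then $\QCSP(\cH)$ is NP-hard.
\end{proposition}
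\begin{proof}
Let $\cG$ be the component of $\cH^H$ containing the tuple $c$ with $c(v)=v$. Then $c$ lies on a closed walk of length $2\ell+1$. Let $(\cG,c)$ be $\cG$ expanded by the unary relation $\{c\}$.

First, $\CSP(\cG,c)$ reduces to $\QCSP(\cH)$. Given an instance, identify all variables constrained to $c$ with a new variable $x$. Join each other variable to $x$ by a new path of length $\gamma(\cG)+1$, which imposes no constraint in $\cG$. The result is connected. So it has a homomorphism to $\cG$ sending $x$ to $c$ exactly when, for every $v$, it has one to $\cH$ sending $x$ to $v$. Quantify $x$ universally, and then the rest existentially.

Suppose $\CSP(\cG,c)$ is not NP-hard. Let $v\in H$, and let $\cH_0$ be its component. Projecting a cyclic polymorphism onto the coordinate $v$ gives, for arbitrarily large $n$, a shift-invariant homomorphism $f:\cG^n\to\cH_0$ with $f(c,\ldots,c)=v$. Its lift $\tf$ agrees with the shift of $\tf$ on constant tuples, so the two are equal. Hence all coefficients of $f$ are the same map $\phi$.

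Fix $\tilde c$ over $c$. For each $g$ in a finite generating set of $\Pi(\cG)$, we have
\[ n\,\tau(\phi(g))=\tau(f_*(g,\ldots,g))\le d(\tilde c,g\tilde c). \]
So $\phi$ is trivial when $n$ is large. Choose an odd $g_0$ with $d(\tilde c,g_0\tilde c)\le2\ell+1$. Then $t:=f_*(g_0,\ldots,g_0)$ is odd and has order two. It moves $\tf(\tilde c,\ldots,\tilde c)$, which lies over $v$, by at most $2\ell+1$. By part 1 of Lemma~\ref{lem:centre}, applied to $\cH_0$, the vertex $v$ is within distance $\ell$ of a looped vertex. As $v$ was arbitrary, $\cH$ is shallow, a contradiction.
\end{proof}

\section{Forests, cycles and open problems}\label{sec:final}

In a tree with a loop, $\ell$ is the greatest distance from a vertex to the set of looped vertices. Following \cite{Mar}, a tree is \emph{quasi-loop-connected} if it is irreflexive, or if some connected reflexive subtree is within distance $\ell$ of every vertex.

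\begin{corollary}
Let $\cH$ be a partially reflexive forest. Then $\QCSP(\cH)$ is Pspace-complete if $\cH$ is a tree that is not quasi-loop-connected. It is first-order definable if $\cH$ is a quasi-loop-connected tree with a loop, has no edges, or has both a loop and an isolated vertex. In all other cases it is L-complete.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:all}, it suffices to show that a tree with a loop is centred exactly when it is quasi-loop-connected. If it is centred, the vertices $w^v_0,\ldots,w^v_{r-\ell}$, over all $v$, form the required subtree.

Conversely, given the subtree, let $n_v$ be its vertex nearest to $v$, and put $h_v:=d(v,n_v)\le\ell$. Then $h_u+d(n_u,n_v)+h_v\le\gamma$, since the left-hand side is $d(u,v)$ if $n_u\neq n_v$ and is at most $2\ell$ otherwise. This is \eqref{eq:pair} for the subdivided subtree, with $\kappa_v=2h_v$, vertices in the role of rungs, and edges in the role of cells. The rest of the proof of Lemma~\ref{lem:centre} applies.
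\end{proof}

\begin{corollary}\label{cor:cycles}
Let $\cH$ be a partially reflexive cycle on $m\ge5$ vertices. Then $\QCSP(\cH)$ is first-order definable if the looped vertices are a single vertex or two adjacent vertices. It is L-complete if $\cH$ is irreflexive and $m$ is even. Otherwise it is Pspace-complete.
\end{corollary}
\begin{proof}
With one loop, or two adjacent loops, $\ell$ is the greatest distance to the looped vertices. One looped vertex is then within distance $\ell$ of every vertex, unless there are two loops and $m$ is even. In that case $\ell=m/2-1$, and the two vertices furthest from the loops are joined by no even walk shorter than $m$. So $\gamma\ge m-1$. If $\gamma$ is odd, let $K$ contain both looped vertices. If $\gamma$ is even, then $r>\ell$ and either one will do. Thus these cycles are centred.

Suppose two looped vertices are not adjacent. They cut the cycle into two arcs, each of length at most $m-2$. Any two vertices are then joined by walks through the two loops of total length at most $2(m-2)$, so $\gamma\le m-2$. But a centred cycle has $m\le2r+|K|$, and hence $\gamma\ge m-1$. Now apply Theorem~\ref{thm:all}.
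\end{proof}

Triangles lie in class (A). A $4$-cycle lies in (B) or (C), is centred, or has exactly three loops, and the last of these is in L by \cite{MM}. So every partially reflexive cycle gives a problem that is in L or Pspace-complete, as conjectured in \cite{MM}.

Corollary~\ref{cor:cycles} disagrees with \cite{MM} on even cycles with exactly two loops, adjacent to each other, which are stated there to be NP-hard. Here is an independent check for the $6$-cycle. The path $\mathcal P_{001100}$ maps onto it. Conversely, let $a,b$ be its two vertices furthest from the loops. In the square of the cycle, $(a,a)$ and $(a,b)$ are at distance $5$ and lie on no odd closed walk shorter than $5$. Mapping by distance from these two vertices sends the square onto $\mathcal P_{001100}$. Positive Horn sentences are preserved by powers and surjective homomorphisms \cite{ChMM}. So the cycle and the path have the same QCSP, which is in NL by \cite{Mar}.

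We have not classified all partially reflexive graphs, and outside our three classes being centred is no longer necessary for tractability. The $4$-cycle with three loops is tractable but not centred, so the conditions on $4$-cycles in (A) and (B) cannot be dropped. Nor can the clique-Helly condition in (C). The reflexive $3$-sun has diameter and radius $2$, so it is not centred. Yet it is chordal, so it has a near-unanimity polymorphism \cite{BFHHM} and its QCSP is in P \cite{Chen}. Among connected graphs with at most one cycle, the cases we leave open all have a $4$-cycle containing two adjacent looped vertices. It would be interesting to settle these, and more generally all triangle-free graphs.

\end{document}
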